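\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\allowdisplaybreaks[2]
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{S^{n-1}}
\newcommand{\dd}{\,d}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\one}{\mathbf 1}

\title[Stationary Navier--Stokes solutions with large critical forces]{Solutions of the stationary Navier--Stokes equations with large critical forces in dimensions four and higher}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
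\begin{abstract}
We show that, for $n\ge4$, the stationary incompressible Navier--Stokes equations on $\R^n$ have a solution in $L^{n,\infty}$ for every force in the scale-invariant space $L^{n/3,\infty}$. The force need not be small, homogeneous, or locally bounded. The solution can be chosen to share all scaling and rotational symmetries of the force. Every solution in $L^{n,\infty}$ satisfies the $L^b$ estimates of the Stokes system, with constants controlled by the critical norm of the force, and there is only one such solution when that norm is small. In particular, any force bounded by a multiple of $|x|^{-3}$ produces a solution bounded by a multiple of $|x|^{-1}$. This removes the homogeneity and Lipschitz hypotheses from the existence theorems of Ma and of Gui, Liu, Wang, and Xie. The statement is false for $n=3$. For $n\ge5$, the main estimate is made on a ball where a monotonicity quantity is nearly maximal. A lower bound for the solution of an adjoint drift equation controls the vorticity there by a sublinear power of a Morrey norm of the velocity.
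\end{abstract}
\maketitle

\section{Introduction and main results}\label{sec:introduction}

This paper concerns the stationary incompressible Navier--Stokes system
\begin{equation}\label{eq:NS}
 -\Delta u+\diver(u\otimes u)+\nabla p=f,
 \qquad \diver u=0\quad\text{in }\R^n.
\end{equation}
By a solution we mean a field $u\in L^2_{\loc}(\R^n)$ that satisfies \eqref{eq:NS} in distributions for some $p$. For $\kappa>0$ and an orthogonal matrix $O$, the substitution
\begin{equation}\label{eq:scaling}
 u(x)\mapsto\kappa O^Tu(\kappa Ox),\qquad
 p(x)\mapsto\kappa^2p(\kappa Ox),\qquad
 f(x)\mapsto\kappa^3O^Tf(\kappa Ox)
\end{equation}
takes solutions to solutions. It preserves the norms of $u$ in $L^{n,\infty}$ and of $f$ in $L^{n/3,\infty}$, as well as the bounds $|u|\le C|x|^{-1}$ and $|f|\le C|x|^{-3}$. We ask whether every force in such a critical class, however large, has a solution in the corresponding class. For small forces this follows by contraction, in a wide range of spaces; see Kozono and Yamazaki \cite{KY}, Phan and Phuc \cite{PP}, and Kaneko, Kozono, and Shimizu \cite{KKS}.

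Large forces have been treated in two settings. The first is that of finite energy. Struwe \cite{Struwe} and Frehse and R\r{u}\v{z}i\v{c}ka \cite{FR95,FR96} constructed regular solutions beyond dimension four by exploiting the equation of the Bernoulli function. Li and Yang \cite{LY} solved the problem on $\R^n$ for bounded compactly supported forces when $5\le n\le15$. In 2026, Wang and Yang \cite{WY} removed the upper bound on $n$ and allowed $f\in L^\infty\cap L^{2n/(n+2)}$.

The second setting is that of forces homogeneous of degree $-3$, for which the system reduces to the unit sphere. Shi \cite{Shi} found homogeneous weak solutions in dimension four for all such forces in $L^{4/3,\infty}$. Bang, Gui, Liu, Wang, and Xie \cite{B} found classical ones for locally Lipschitz homogeneous forces when $4\le n\le16$. Ma \cite{Ma} and, independently, Gui, Liu, Wang, and Xie \cite{GLWX} extended this to all higher dimensions. The papers \cite{B,Ma,GLWX} also prove uniqueness among homogeneous solutions when the Lipschitz norm of the force is small. Their energy estimate rests on an equation for the radial velocity that requires exact homogeneity.

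Without homogeneity, large critical bounds have been studied for $f=0$. Bang et al.\ \cite{Brigid} proved that a smooth solution on $\R^n\setminus\{0\}$, $n\ge4$, with $|u|\le C|x|^{-1}$ vanishes. Chen, Wang, Wang, Yang, and Yu \cite{Chen} replaced the pointwise bound by a Morrey condition for $n=4,5$, and Gui, Liu, Wang, and Xie \cite{GLWXr} allowed a singular line for $n\ge5$. We know of no earlier existence theorem for general large forces satisfying $|f|\le C|x|^{-3}$, or even for large discretely self-similar forces. Our main result covers all of $L^{n/3,\infty}$.

\begin{theorem}\label{thm:main}
Let $n\ge4$ and let $f\in L^{n/3,\infty}(\R^n;\R^n)$, with $\|f\|_{L^{n/3,\infty}}\le M$.
\begin{enumerate}
\item The system \eqref{eq:NS} has a solution $u\in L^{n,\infty}(\R^n)$. It can be chosen invariant under all the substitutions \eqref{eq:scaling} that leave $f$ invariant.
\item Every solution $u\in L^{n,\infty}(\R^n)$ satisfies, after a constant is added to $p$,
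\begin{equation}\label{eq:main-bound}
 \|u\|_{L^{n,\infty}}+\|(\nabla u,p)\|_{L^{n/2,\infty}}
 +\|(\nabla^2u,\nabla p)\|_{L^{n/3,\infty}}
 \le C(n,M)\|f\|_{L^{n/3,\infty}}.
\end{equation}
\item For every such solution and every $1<b<\infty$,
\begin{equation}\label{eq:main-Lb}
 \|u\|_{L^{3b}}^3+\|(\nabla^2u,\nabla p)\|_{L^b}\le C(n,b,M)\|f\|_{L^b}.
\end{equation}
If $\Omega$ is open and $f\in L^b_{\loc}(\Omega)$, then $u\in W^{2,b}_{\loc}(\Omega)$ and $p\in W^{1,b}_{\loc}(\Omega)$. If $f$ is smooth in $\Omega$, so are $u$ and $p$.
\item There is $\varepsilon_n>0$ such that the solution is unique in $L^{n,\infty}(\R^n)$ whenever $M\le\varepsilon_n$.
\end{enumerate}
\end{theorem}

Thus a discretely self-similar force has a discretely self-similar solution, and a force in $L^{n/3}$ has a solution in $L^n$. The class $L^\infty\cap L^{2n/(n+2)}$ of \cite{WY} is contained in $L^{n/3}$. The following consequence contains the homogeneous theorems of \cite{Shi,B,Ma,GLWX} for $n\ge4$.

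\begin{theorem}[Pointwise bounds and homogeneous forces]\label{thm:homogeneous}
Let $n\ge4$.
\begin{enumerate}
\item If $f$ is measurable and $|f(x)|\le N|x|^{-3}$, then \eqref{eq:NS} has a solution with
\begin{equation}\label{eq:pointwise}
 |x||u(x)|+|x|^2\bigl(|\nabla u(x)|+|p(x)|\bigr)\le C(n,N).
\end{equation}
\item If $f$ is homogeneous of degree $-3$ and $f\in L^b(\Sph)$ for some $n/3\le b<\infty$, then there is a solution with $u$ and $p$ homogeneous of degrees $-1$ and $-2$, and
\[
 \|u\|_{W^{2,b}(\Sph)}+\|p\|_{W^{1,b}(\Sph)}
 \le C\bigl(n,b,\|f\|_{L^{n/3}(\Sph)}\bigr)\|f\|_{L^b(\Sph)}.
\]
If $\|f\|_{L^{n/3}(\Sph)}$ is smaller than a dimensional constant, it is the only solution in $L^{n,\infty}(\R^n)$, homogeneous or not.
\end{enumerate}
\end{theorem}

The dimension cannot be lowered: for $n=3$, Theorem~\ref{thm:homogeneous}(1) fails for arbitrarily small smooth forces (Proposition~\ref{prop:three}). The condition $f\in L^{n/3,\infty}$ is necessary for the left side of \eqref{eq:main-bound} to be finite. We do not treat distributional forces, such as $\diver F$ with large $F\in L^{n/2,\infty}$. The constants are obtained partly by compactness and are not explicit.

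We describe the argument for $n\ge5$. Subtracting a gradient, we may take $\diver f=0$. Let $H=p+\frac12|u|^2$ be the Bernoulli function, let $\omega$ be the vorticity, and put
\[
 \lambda^2=\sup_{x,r}r^{2-n}\int_{B_r(x)}|u|^2.
\]
Following Frehse and R\r{u}\v{z}i\v{c}ka \cite{FR96}, and as in \cite{GLWXr}, we test the equation of $H$ with a solution of the adjoint problem $-\Delta\psi-u\cdot\nabla\psi=\one_E$. The idea of controlling the source $f\cdot u$ by a Morrey norm of $u$ comes from Wang and Yang \cite{WY}; see also \cite{Ma}. In our setting it gives
\[
 \sup_{x,r}r^{2-n}\int_{B_r(x)}H_+\le\mu,
 \qquad \mu=C_nM(1+\lambda+M)^{37/28}.
\]
This does not yet bound $\lambda$. The weighted pressure estimates of \cite{FR95,LY,WY,Ma} need a potential of $H_+$, which diverges logarithmically at the critical scaling.

Two observations close the estimate. First, the quantity
\[
 Q(x,r)=r^{2-n}\int_{B_r(x)}\Bigl(\frac{n-2}2|u|^2-nH\Bigr)
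\]
increases with $r$, up to an error governed by $H_+$. If $Q$ is nearly maximal at one ball, it has little room to increase. Hence $H_-$ and the square of the radial velocity have integrals $O(\mu)$ on the surrounding annulus, after rescaling. Second, $1/\psi$ satisfies a superlinear differential inequality, which bounds it in $L^2$ using only the \emph{radial} part of the drift. Together these facts control $\omega$ in $L^{4/3}$ on the annulus, and a div--curl estimate yields
\[
 \lambda\le C_n\bigl(\mu^{1/2}+\mu^{3/4}\bigr).
\]
Since $\frac34\cdot\frac{37}{28}<1$, this bounds $\lambda$. In dimension four we use an energy flux across scales instead.

Section~\ref{sec:apriori} contains these a priori estimates. In Section~\ref{sec:existence} we upgrade them to \eqref{eq:main-bound}--\eqref{eq:main-Lb} through a pointwise inequality, and prove Theorem~\ref{thm:main} by the Leray--Schauder theorem. Section~\ref{sec:homogeneous} deduces Theorem~\ref{thm:homogeneous} and gives the three-dimensional example.

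\section{A priori estimates in critical spaces}\label{sec:apriori}

In this section $n\ge4$ and $\|f\|_{L^{n/3,\infty}}\le M$, where $\|g\|_{L^{b,\infty}}=\sup_{t>0}t|\{|g|>t\}|^{1/b}$. Constants $C$ depend only on $n$ and on the exponents involved, while $C_u$ may depend on the solution. Integrals without a domain are over $\R^n$. We write $B_r=B_r(0)$, $v^r=v\cdot x/|x|$, $H_\pm=\max\{\pm H,0\}$, and $g^*$ for the Hardy--Littlewood maximal function of $|g|$. A singular integral is a Fourier multiplier with a smooth symbol homogeneous of degree zero.

For $1\le b<\infty$, $k>0$, and an open set $\Omega$, put
\[
 [g]_{b,k,\Omega}=\sup_{B_{2r}(x)\subset\Omega}r^{k-n/b}\|g\|_{L^b(B_r(x))}.
\]
The Morrey space $\cM^b_k$ has the norm $[\,\cdot\,]_{b,k,\R^n}$. It contains $L^{n/k,\infty}$ when $b<n/k$, and $\lambda=\|u\|_{\cM^2_1}$.

We use two known inequalities. The first is of Hedberg's type \cite{Hedberg}, and follows from \cite[Lemma 7.16]{GT} by summing over dyadic annuli. If $v\in W^{1,1}_{\loc}$, then for almost every $x$ and all $r>0$,
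\begin{equation}\label{eq:hedberg}
 |v(x)|\le Cr(\nabla v)^*(x)+Cr^{-n}\int_{B_r(x)}|v|.
\end{equation}
Optimizing in $r$ gives
\begin{equation}\label{eq:hedberg2}
 |v|^2\le C\|v\|_{\cM^1_1}(\nabla v)^*.
\end{equation}
The second is the Fefferman--Phong inequality, in the form proved by Chiarenza and Frasca \cite{CF}. For $1<s<2$ and every compactly supported Lipschitz function $\varphi$,
\begin{equation}\label{eq:CF}
 \|v\varphi\|_{L^s}\le C_s\|v\|_{\cM^2_1}\|\nabla\varphi\|_{L^s}.
\end{equation}

\begin{lemma}[Singular integrals]\label{lem:CZ}
Let $T$ be a singular integral or the maximal operator, and let $1<b<\infty$ and $k>0$. With a constant independent of $\Omega$,
\[
 [Tg]_{b,k,\Omega}\le C\bigl([g]_{b,k,\Omega}+\|g\|_{\cM^1_k}\bigr).
\]
In particular, $T$ is bounded on $\cM^b_k$.
\end{lemma}
\begin{proof}
Let $B_{2r}(x)\subset\Omega$ and $g_0=g\one_{B_{3r/2}(x)}$. Cover $B_{3r/2}(x)$ by $C$ balls of radius $r/4$ centered in it. Their doubles lie in $\Omega$, so $\|Tg_0\|_{L^b}\le C\|g_0\|_{L^b}\le Cr^{n/b-k}[g]_{b,k,\Omega}$. On $B_r(x)$,
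\[
 |T(g-g_0)|\le C\int_{|y-x|\ge3r/2}\frac{|g(y)|}{|y-x|^n}\dd y\le Cr^{-k}\|g\|_{\cM^1_k}.\qedhere
\]
\end{proof}

The estimates will later be applied to limits of rescaled solutions. We therefore prove them in the class
\[
 \cA=L^{4,\infty}(\R^4)\quad\text{if }n=4,\qquad
 \cA=\cM^4_1\quad\text{if }n\ge5,
\]
which satisfies $L^{n,\infty}\subset\cA\subset\cM^3_1$. Let $\cG$ and $\Pi$ be the fundamental velocity and pressure of the Stokes system \cite[Section IV.2]{Galdi}. They are smooth away from the origin and homogeneous of degrees $2-n$ and $1-n$.

\begin{lemma}[Representation of solutions]\label{lem:representation}
Let $u\in\cA$ solve \eqref{eq:NS}. After adding a constant to $p$, we have
\begin{gather}
 u=\cG*f-\partial_j\cG*(u_ju),\qquad
 \nabla u=\nabla\cG*f+T_1(u\otimes u),\qquad
 p=\Pi*f+T_2(u\otimes u),\label{eq:rep1}\\
 (u,p)=(\cG,\Pi)*(f-u\cdot\nabla u),\qquad
 (\nabla^2u,\nabla p)=T_3(f-u\cdot\nabla u),\label{eq:rep2}
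\end{gather}
where $T_1,T_2,T_3$ are singular integrals. Moreover,
\begin{equation}\label{eq:gradient}
 \|\nabla u\|_{\cM^{3/2}_2}\le C\bigl(M+\|u\|_\cA^2\bigr).
\end{equation}
If $n\ge5$, then $\nabla u,p\in\cM^2_2$ and $\nabla^2u,\nabla p\in\cM^{4/3}_3$. If $u\in L^{n,\infty}$, the left side of \eqref{eq:main-bound} is finite.
\end{lemma}
\begin{proof}
Splitting into near and far parts as above shows that convolution with $|x|^{j-n}$ maps $\cM^1_k$ into $\cM^1_{k-j}$ for $0<j<k<n$. By Young's inequality in Lorentz spaces, it also maps $L^{n/k,\infty}$ into $L^{n/(k-j),\infty}$. Since $u\otimes u\in\cM^{3/2}_2$, the right sides of \eqref{eq:rep1} are defined, converge absolutely at infinity, and give a solution in $\cM^1_1$ of the Stokes system with force $f-\diver(u\otimes u)$.

The difference of two such solutions has a harmonic pressure, so its velocity is a tempered biharmonic distribution, hence a polynomial. The only polynomial in $\cM^1_1$ is zero. This proves \eqref{eq:rep1}, and Lemma~\ref{lem:CZ} gives \eqref{eq:gradient}. Now $\diver(u\otimes u)=u\cdot\nabla u\in\cM^1_3$, and the same uniqueness argument proves \eqref{eq:rep2}. The remaining assertions follow from these formulas, H\"older's inequality, and the boundedness of singular integrals on Morrey and weak Lebesgue spaces.
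\end{proof}

The Leray projection is bounded on $L^{n/3,\infty}$, and replacing $f$ by its projection only changes the pressure. From here through Proposition~\ref{prop:apriori} we assume that
\[
 n\ge5,\qquad u\in\cM^4_1\text{ solves \eqref{eq:NS}},\qquad\diver f=0.
\]
Then $\Pi*f=0$ and $p=T_2(u\otimes u)$. We set
\[
 H=p+\frac12|u|^2,\qquad \omega_{ij}=\partial_iu_j-\partial_ju_i,\qquad
 |\omega|^2=\sum_{i<j}\omega_{ij}^2,\qquad\Lambda=1+\lambda+M.
\]
The numbers $\lambda$ and $M$ are unchanged by translations and by \eqref{eq:scaling}.

\begin{lemma}[Bernoulli identity and energy estimate]\label{lem:energy}
We have $H\in\cM^2_2$, $\nabla H\in\cM^{4/3}_3$, and, in distributions,
\begin{equation}\label{eq:bernoulli}
 -\Delta H+u\cdot\nabla H=f\cdot u-|\omega|^2.
\end{equation}
Furthermore,
\begin{equation}\label{eq:L4}
 \|u\|_{\cM^4_1}\le C\Lambda^{3/2}.
\end{equation}
\end{lemma}
\begin{proof}
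The integrability of $H$ follows from Lemma~\ref{lem:representation}. Every term of the momentum equation is in $L^{4/3}_{\loc}$, so we may multiply by $u\in L^4_{\loc}\cap W^{1,2}_{\loc}$. This gives
\begin{equation}\label{eq:local-energy}
 -\Delta\frac{|u|^2}2+|\nabla u|^2+\diver(Hu)=f\cdot u.
\end{equation}
Adding $-\Delta p=\partial_iu_j\partial_ju_i$ proves \eqref{eq:bernoulli}.

Put $K=\|u\|_{\cM^4_1}$, so that $\|H\|_{\cM^2_2}\le CK^2$. Testing \eqref{eq:local-energy} with a cutoff function of an arbitrary ball, and using $\|f\|_{\cM^{4/3}_3}\le CM$, we find
\[
 \|\nabla u\|_{\cM^2_2}^2\le C\bigl(\lambda^2+\lambda K^2+MK\bigr).
\]
By \eqref{eq:hedberg2} and Lemma~\ref{lem:CZ},
\[
 K^4\le C\lambda^2\|\nabla u\|_{\cM^2_2}^2\le C\bigl(\Lambda^4+\Lambda^3K^2+\Lambda^3K\bigr).
\]
Young's inequality gives \eqref{eq:L4}.
\end{proof}

The next lemma uses the methods of Stampacchia \cite{Stampacchia}, Boccardo and Gallou\"et \cite{BG}, and Moser. We need to keep track of the dependence on the drift.

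\begin{lemma}[The adjoint equation]\label{lem:adjoint}
Let $V$ be a smooth bounded divergence-free field with $\|V\|_{\cM^2_1}\le\lambda$, and let $E\subset B_6$ have positive measure. There is a positive function $\psi$, belonging to $W^{2,b}_{\loc}(\R^n)$ for all $b<\infty$, such that
\begin{gather}
 -\Delta\psi-V\cdot\nabla\psi=\one_E\quad\text{in }\R^n,\label{eq:adjoint}\\
 \|\nabla\psi\|_{L^s}\le C_s\quad\text{for }\frac n{n-1}<s\le2,\label{eq:psi-gradient}\\
 \psi(x)\le C\min\bigl\{1,(\Lambda/|x|)^{n-3}\bigr\}.\label{eq:psi-decay}
\end{gather}
If $E=A:=B_6\setminus B_1$, then also
\begin{equation}\label{eq:psi-lower}
 \int_{B_5\setminus B_2}\psi^{-2}\le C\Bigl(1+\int_A|V^r|^2\Bigr).
\end{equation}
\end{lemma}
\begin{proof}
\emph{Step 1. Bounds independent of the drift.} First solve \eqref{eq:adjoint} in $B_R$, $R>6$, with zero boundary values. The solution $\psi$ is nonnegative. When we test with a Lipschitz function of $\psi$ that vanishes at zero, the drift term disappears because $\diver V=0$.

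Let $E_k=B_6\cap\{\psi>k\}$. The test function $(\psi-k)_+$ and the Sobolev inequality give
\[
 \|(\psi-k)_+\|_{L^{2n/(n-2)}}\le C|E_k|^{\frac{n+2}{2n}},\qquad
 |E_h|\le C(h-k)^{-\frac{2n}{n-2}}|E_k|^{\frac{n+2}{n-2}}\quad(h>k\ge0).
\]
By Stampacchia's iteration, $|E_{k_0}|=0$ for some $k_0=k_0(n)$. The first inequality then shows that $\psi\le k_0$ everywhere. The test function $\min\{\psi,k\}$ and the Sobolev inequality give
\[
 \int_{\{\psi<k\}}|\nabla\psi|^2\le Ck,\qquad
 |\{\psi\ge k\}|\le Ck^{-\frac n{n-2}}.
\]
Hence $\|\psi\|_{L^{n/(n-3)}}\le C$, and H\"older's inequality yields
\[
 \int_{\{k/2\le\psi<k\}}|\nabla\psi|^s\le Ck^{\frac s2-(1-\frac s2)\frac n{n-2}}.
\]
The exponent is positive for $s>n/(n-1)$. Summing over dyadic $k\le2k_0$ proves \eqref{eq:psi-gradient}. Interior $W^{2,b}$ estimates allow us to let $R\to\infty$ along a subsequence. The limit solves \eqref{eq:adjoint}, obeys the same bounds, and is positive by the strong maximum principle.

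\emph{Step 2. Decay.} Let $|x|\ge12$ and $D_j=B_{(1+2^{-j})|x|/4}(x)$ for $j\ge0$. These balls do not meet $E$. Put $d_j=2^{-j}|x|$ and choose $\eta\in C_c^\infty(D_j)$ with $0\le\eta\le1$, $\eta=1$ on $D_{j+1}$, and $|\nabla\eta|\le Cd_j^{-1}\eta^{1/2}$. Let
\[
 \beta=\beta_j=\frac n{n-3}\Bigl(\frac n{n-2}\Bigr)^j,\qquad w=\psi^{\beta/2}.
\]
Testing \eqref{eq:adjoint} with $\beta\eta^2\psi^{\beta-1}$ gives
\[
 \frac{4(\beta-1)}\beta\int\eta^2|\nabla w|^2+4\int\eta w\nabla w\cdot\nabla\eta+2\int\eta w^2V\cdot\nabla\eta=0.
\]
Since $\beta\ge\beta_0>1$, it follows that
\[
 \|\nabla(\eta w)\|_{L^2}^2\le Cd_j^{-2}\|w\|_{L^2(D_j)}^2+Cd_j^{-1}\int|V|(\eta w)^{3/2}w^{1/2}.
\]
By H\"older's inequality and \eqref{eq:CF} with $s=4/3$, the last integral is at most
\[
 C\lambda\|\nabla(\eta w)^{3/2}\|_{L^{4/3}}\|w\|_{L^2(D_j)}^{1/2}
 \le C\lambda\|\nabla(\eta w)\|_{L^2}\|w\|_{L^2(D_j)}.
\]
Thus $\|\nabla(\eta w)\|_{L^2}\le C\Lambda d_j^{-1}\|w\|_{L^2(D_j)}$, and the Sobolev inequality gives
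\[
 \|\psi\|_{L^{\beta_{j+1}}(D_{j+1})}\le\bigl(C2^j\Lambda/|x|\bigr)^{2/\beta_j}\|\psi\|_{L^{\beta_j}(D_j)}.
\]
We have $\sum_j2/\beta_j=n-3$ and $\|\psi\|_{L^{\beta_0}}\le C$, so iteration proves \eqref{eq:psi-decay} for $|x|\ge12$. For $|x|<12$ it follows from $\psi\le k_0$.

\emph{Step 3. The lower bound.} Let $E=A$ and $z=1/\psi$. Almost everywhere in $A$,
\[
 \Delta z+V\cdot\nabla z=z^2+2z^3|\nabla\psi|^2\ge z^2.
\]
Take a smooth \emph{radial} function $0\le\phi\le1$, supported in the interior of $A$ and equal to one on $B_5\setminus B_2$. Multiplying by $\phi^4$ and integrating by parts, we obtain
\[
 \int\phi^4z^2\le\int z\bigl(\Delta\phi^4-V\cdot\nabla\phi^4\bigr)\le C\int_A\phi^2z\,(1+|V^r|).
\]
The Cauchy--Schwarz inequality gives \eqref{eq:psi-lower}.
\end{proof}

\begin{lemma}[The force term]\label{lem:force}
There is $C_0=C_0(n)$ such that every $\psi$ provided by Lemma~\ref{lem:adjoint} satisfies
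\begin{equation}\label{eq:mu}
 \int\psi|f||u|\le\mu:=C_0M\Lambda^{37/28}.
\end{equation}
\end{lemma}
\begin{proof}
Let $q=n/(n-3)$ be the exponent conjugate to $n/3$. Suppose that $1<s<q<s_1<\infty$ and $1/q=(1-t)/s+t/s_1$. Splitting $f$ into its parts above and below a level, applying H\"older's inequality to each, and optimizing the level gives
\begin{equation}\label{eq:interpolation}
 \int\psi|f||u|\le CM\|u\psi\|_{L^s}^{1-t}\|u\psi\|_{L^{s_1}}^t.
\end{equation}
Apply \eqref{eq:CF} to the compactly supported function $(\psi-\tau)_+$ and let $\tau\downarrow0$. By \eqref{eq:psi-gradient},
\begin{equation}\label{eq:upsi}
 \|u\psi\|_{L^s}\le C_s\lambda\qquad\text{for }\frac n{n-1}<s<2.
\end{equation}
If $n\ge7$, then $n/(n-1)<q<2$. We can take both $s$ and $s_1$ in the range of \eqref{eq:upsi}, and the integral is at most $CM\lambda$.

If $n=5$ or $6$, take $s_1=4$. By \eqref{eq:L4} and \eqref{eq:psi-decay},
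\[
 \|u\psi\|_{L^4}^4\le C\Lambda^6\sum_{j\ge0}(2^j\Lambda)^{n-4}2^{-4j(n-3)}\le C\Lambda^{n+2}.
\]
The right side of \eqref{eq:interpolation} is then at most $CM\Lambda^{1+t(n-2)/4}$. For $n=6$, choose $s=12/7$ and $t=1/4$, which gives the exponent $5/4<37/28$. For $n=5$, choose $s=80/41$ and $t=3/7$, which gives the exponent $37/28$.
\end{proof}

\begin{proposition}[The Bernoulli and vorticity estimates]\label{prop:head}
With $\mu$ as in \eqref{eq:mu} and $A=B_6\setminus B_1$,
\begin{gather}
 \|H_+\|_{\cM^1_2}\le\mu,\label{eq:head}\\
 \|\omega\|_{L^{4/3}(B_5\setminus B_2)}
 \le C\Bigl(\mu+\int_AH_-\Bigr)^{1/2}\Bigl(1+\int_A|u^r|^2\Bigr)^{1/4}.\label{eq:vorticity}
\end{gather}
\end{proposition}
\begin{proof}
Let $V=V_\varepsilon$ be a standard mollification of $u$. It is smooth, bounded, and divergence free, and its Morrey norms do not exceed those of $u$. Given $E\subset B_6$ of positive measure, let $\psi=\psi_\varepsilon$ be the function of Lemma~\ref{lem:adjoint}. Let $\chi=\chi_R$ be a standard cutoff, equal to one on $B_R$ and supported in $B_{2R}$, with $R>6$. Test \eqref{eq:bernoulli} with $\chi\psi$, write $u=V+(u-V)$, and use \eqref{eq:adjoint}. After integrating $-2H\nabla\psi\cdot\nabla\chi$ by parts, we get
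\[
 \int_EH+\int\chi\psi|\omega|^2
 =\int\chi\psi\bigl(f\cdot u-(u-V)\cdot\nabla H\bigr)
 -\int\psi\bigl(2\nabla H\cdot\nabla\chi+H\Delta\chi-HV\cdot\nabla\chi\bigr).
\]
By Lemma~\ref{lem:energy} and \eqref{eq:psi-decay}, the last integral is bounded by $C_uR^{3-n}R^{n-4}$, which tends to zero as $R\to\infty$. Therefore
\[
 \int_EH+\int\psi_\varepsilon|\omega|^2\le\mu+\int\psi_\varepsilon|u-V_\varepsilon||\nabla H|.
\]
The functions $|u-V_\varepsilon||\nabla H|$ are bounded in $\cM^1_4$, so the region $|x|>R$ contributes at most $C_u/R$ to the last integral, uniformly in $\varepsilon$. They also tend to zero in $L^1_{\loc}$, because $V_\varepsilon\to u$ in $L^4_{\loc}$. Hence
\begin{equation}\label{eq:duality}
 \int_EH+\limsup_{\varepsilon\to0}\int\psi_\varepsilon|\omega|^2\le\mu.
\end{equation}

The choice $E=B_1\cap\{H>0\}$ gives $\int_{B_1}H_+\le\mu$, and \eqref{eq:head} follows by translation and scaling. Next choose $E=A$. H\"older's inequality gives
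\[
 \|\omega\|_{L^{4/3}(B_5\setminus B_2)}
 \le\Bigl(\int\psi_\varepsilon|\omega|^2\Bigr)^{1/2}\Bigl(\int_{B_5\setminus B_2}\psi_\varepsilon^{-2}\Bigr)^{1/4}.
\]
Insert \eqref{eq:duality} and \eqref{eq:psi-lower} and let $\varepsilon\to0$ to obtain \eqref{eq:vorticity}.
\end{proof}

The following identity is a form of the weighted pressure identity of Frehse and R\r{u}\v{z}i\v{c}ka \cite{FR95}. For homogeneous solutions it reduces to the integrated radial equation of \cite{B}. It is also the monotone flux formula used in \cite{Chen}.

\begin{lemma}[Monotonicity formula]\label{lem:monotonicity}
For $0<r<R$,
\begin{equation}\label{eq:monotonicity}
 Q(0,R)-Q(0,r)=\int_{B_R\setminus B_r}\frac{(n-2)|u^r|^2-2H}{|x|^{n-2}}\dd x.
\end{equation}
\end{lemma}
\begin{proof}
Put $P(r)=\int_{B_r}(|u|^2+np)$, so that $Q(0,r)=-r^{2-n}P(r)$. Let $\zeta\in C_c^\infty([0,\infty))$ be constant near zero. The field $\zeta(|x|)x$ is the gradient of a test function, so it is orthogonal to $f+\Delta u$. Testing \eqref{eq:NS} with it gives
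\[
 \int\zeta(|x|)\bigl(|u|^2+np\bigr)+\int|x|\zeta'(|x|)\bigl(|u^r|^2+p\bigr)=0.
\]
The first integral equals $-\int_0^\infty\zeta'P\dd r$. Hence $P(r)=r\int_{\partial B_r}(|u^r|^2+p)$ for almost every $r$, and
\[
 \bigl(r^{2-n}P\bigr)'=r^{2-n}\int_{\partial B_r}\bigl(|u|^2+2p-(n-2)|u^r|^2\bigr).
\]
Integration in $r$ proves \eqref{eq:monotonicity}.
\end{proof}

A field that is irrotational, divergence free, and tangent to spheres must vanish; this fact also enters the rigidity argument of \cite{Chen}. We need a quantitative version.

\begin{lemma}[A div--curl estimate]\label{lem:divcurl}
Let $A'=\{2<|x|<5\}$. For every $\tau>0$ there is $C_\tau=C(n,\tau)$ such that every divergence-free $v\in\cM^2_1\cap W^{1,2}_{\loc}$, with vorticity $\omega(v)$, satisfies
\[
 \|v\|_{L^2(B_4\setminus B_3)}\le\tau\|v\|_{\cM^2_1}
 +C_\tau\bigl(\|\omega(v)\|_{L^{4/3}(A')}+\|v^r\|_{L^2(A')}\bigr).
\]
\end{lemma}
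\begin{proof}
Otherwise there are fields $v_j$ with $\|v_j\|_{L^2(B_4\setminus B_3)}=1$ and $\|v_j\|_{\cM^2_1}\le1/\tau$, such that $\omega(v_j)\to0$ in $L^{4/3}(A')$ and $v_j^r\to0$ in $L^2(A')$. For $\phi\in C_c^\infty(A')$, the divergence and vorticity of $\phi v_j$ are bounded in $L^{4/3}$. By the Calder\'on--Zygmund theorem, so is $\nabla(\phi v_j)$. Then \eqref{eq:hedberg2} bounds $\phi v_j$ in $L^{8/3}$. By Rellich's theorem and interpolation, a subsequence converges in $L^2_{\loc}(A')$ to a field $v\ne0$ with $\omega(v)=0$, $\diver v=0$, and $v^r=0$.

Since $A'$ is simply connected, $v=\nabla h$ with $h$ harmonic and independent of $|x|$. Thus $h$ is harmonic on $\Sph$ and hence constant, a contradiction.
\end{proof}

\begin{proposition}\label{prop:apriori}
For $n\ge5$, every solution $u\in\cM^4_1$ satisfies $\|u\|_{\cM^4_1}\le C(n,M)$. If $f=0$, then $u=0$.
\end{proposition}
\begin{proof}
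Let $\bar Q=\sup_{x,r}Q(x,r)$, which is finite by Lemma~\ref{lem:energy}. The definition of $Q$ and \eqref{eq:head} give
\begin{equation}\label{eq:lambda-Q}
 \frac{n-2}2\lambda^2\le\bar Q+n\mu.
\end{equation}
Fix any $\nu>\mu$. After a translation and a rescaling, we may assume that $Q(0,1)\ge\bar Q-\nu$. Since $Q(0,6)\le\bar Q$, formula \eqref{eq:monotonicity} and \eqref{eq:head} yield
\begin{equation}\label{eq:small-annulus}
 \int_A\bigl(|u^r|^2+H_-\bigr)\le C\nu.
\end{equation}
They also yield $Q(0,4)\ge\bar Q-C\nu$. Together with $Q(0,3)\le\bar Q$ and \eqref{eq:small-annulus}, this gives
\begin{align*}
 \bigl(4^{n-2}-3^{n-2}\bigr)\bar Q
 &\le4^{n-2}Q(0,4)-3^{n-2}Q(0,3)+C\nu\\
 &=\int_{B_4\setminus B_3}\Bigl(\frac{n-2}2|u|^2-nH\Bigr)+C\nu
 \le C\int_{B_4\setminus B_3}|u|^2+C\nu.
\end{align*}
By \eqref{eq:lambda-Q}, therefore, $\lambda\le C\|u\|_{L^2(B_4\setminus B_3)}+C\nu^{1/2}$. Apply Lemma~\ref{lem:divcurl} with $\tau$ so small that the term $C\tau\lambda$ can be absorbed. Using \eqref{eq:vorticity} and \eqref{eq:small-annulus}, we obtain $\lambda\le C\nu^{1/2}(1+\nu)^{1/4}$. Letting $\nu\downarrow\mu$ and recalling \eqref{eq:mu}, we arrive at
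\[
 \lambda\le CM^{1/2}(1+\lambda+M)^{37/56}+CM^{3/4}(1+\lambda+M)^{111/112}.
\]
Both exponents of $1+\lambda+M$ are less than one. Hence $\lambda\le C(n,M)$, and $\lambda=0$ if $M=0$. Estimate \eqref{eq:L4} completes the proof.
\end{proof}

In dimension four the Dirichlet integral is scale invariant, but it may be infinite. We localize it in frequency with the heat semigroup and absorb the flux with a slowly varying weight. This is in the spirit of the estimates of Ladyzhenskaya and Solonnikov \cite{LS} for flows in channels.

\begin{proposition}[The four-dimensional estimate]\label{prop:four}
For $n=4$, every solution $u\in L^{4,\infty}$ satisfies $\|u\|_{L^{4,\infty}}\le C(M+M^2)$.
\end{proposition}
\begin{proof}
Let $K=\|u\|_{L^{4,\infty}}$. By Lemma~\ref{lem:representation}, $\nabla u,p\in L^{2,\infty}$ and $\nabla^2u,\nabla p,u\cdot\nabla u\in L^{4/3,\infty}$. For $t>0$ put
\[
 y(t)=\|\Delta e^{t\Delta}u\|_{L^2},\qquad v(t)=e^{2t\Delta}u,\qquad
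 w(t)=u-v(t)=-\int_0^{2t}\Delta e^{s\Delta}u\dd s.
\]
The estimate $\|e^{t\Delta}g\|_{L^2}\le Ct^{-1/2}\|g\|_{L^{4/3,\infty}}$ gives $y(t)\le C_ut^{-1/2}$. Since $y$ is nonincreasing,
\[
 \|\nabla^2v(t)\|_{L^2}\le y(t),\qquad\|w(t)\|_{L^2}\le2\int_0^ty(s)\dd s.
\]
H\"older's inequality in Lorentz spaces and the embedding $\dot H^1(\R^4)\subset L^{4,2}$ give $\|u\varphi\|_{L^2}\le CK\|\nabla\varphi\|_{L^2}$ for $\varphi\in\dot H^1$. The flux $J(t)=\int(u\cdot\nabla v)\cdot w$ therefore satisfies
\begin{equation}\label{eq:flux}
 |J(t)|\le CKy(t)\int_0^ty(s)\dd s\le C_u.
\end{equation}
The field $v'=-w'=2\Delta e^{2t\Delta}u$ is divergence free, and it lies with all its derivatives in $L^b$ for every $b>4/3$. This justifies the integrations by parts in
\begin{align*}
 J'&=\int(u\cdot\nabla v')\cdot w-\int(u\cdot\nabla v)\cdot v'
 =-\int(u\cdot\nabla u)\cdot v'=-\int(f+\Delta u)\cdot v'\\
 &=-2\int e^{t\Delta}f\cdot\Delta e^{t\Delta}u-2y^2\le-y^2+CM^2t^{-1}.
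\end{align*}

Let $\rho(t)=\min\{t^\delta,t^{-\delta}\}$ with $0<\delta\le1/2$, and let $Y=\int_0^\infty\rho y^2\dd t<\infty$. Multiply the last inequality by $\rho$ and integrate. There are no boundary terms, because $J$ is bounded. Since $|\rho'|\le\delta\rho/t$, estimate \eqref{eq:flux} gives
\[
 Y\le\frac{CM^2}\delta+C\delta K\int_0^1\int_0^\infty\rho(t)y(t)y(st)\dd t\dd s.
\]
As $\rho(t/s)\le s^{-\delta}\rho(t)$ for $0<s\le1$, the inner integral is at most $s^{-(1+\delta)/2}Y$ by the Cauchy--Schwarz inequality. Thus $Y\le CM^2/\delta+C\delta KY$. Choosing $\delta=c/(1+K)$ with $c$ small, we obtain $y(1)^2\le CY\le CM^2(1+K)$. By scaling,
\[
 y(t)\le Lt^{-1/2}\quad\text{for all }t>0,\qquad L=CM(1+K)^{1/2}.
\]
Consequently, $\|w(t)\|_{L^2}\le CLt^{1/2}$ and
\[
 \|v(t)\|_{L^\infty}\le\int_{2t}^\infty\|\Delta e^{s\Delta}u\|_{L^\infty}\dd s
 \le C\int_{2t}^\infty\frac{y(s/2)}s\dd s\le CLt^{-1/2}.
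\]
Chebyshev's inequality gives $|\{|u|>2CLt^{-1/2}\}|\le Ct^2$ for all $t>0$. Hence $K\le CL\le CM(1+K)^{1/2}$, which proves the claim.
\end{proof}

\section{Proof of the main theorem}\label{sec:existence}

We return to general $n\ge4$ and no longer assume $\diver f=0$. Propositions~\ref{prop:apriori} and~\ref{prop:four} bound all solutions in $\cA$ and show that the unforced system has no nonzero solution there. We first deduce that $u$ is small on any ball around which $f$ is small.

\begin{lemma}\label{lem:pointwise}
For every $\varepsilon>0$ there is $C_\varepsilon=C(n,M,\varepsilon)$ such that every solution $u\in L^{n,\infty}$ with $\|f\|_{L^{n/3,\infty}}\le M$ satisfies
\begin{equation}\label{eq:key-pointwise}
 |u|^2\le\varepsilon(\nabla u)^*+C_\varepsilon(f^*)^{2/3}\quad\text{almost everywhere}.
\end{equation}
\end{lemma}
\begin{proof}
We claim that there is $\delta=\delta(n,M,\varepsilon)>0$ such that
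\begin{equation}\label{eq:small-ball}
 r^{3-n}\int_{B_{r/\delta}(x)}|f|\le\delta
 \quad\Longrightarrow\quad r^{1-n}\int_{B_r(x)}|u|\le\varepsilon.
\end{equation}
If not, translating and rescaling gives solutions $u_j$ with $\int_{B_1}|u_j|>\varepsilon$, whose forces have norms at most $M$ and tend to zero in $L^1_{\loc}$. The $u_j$ are bounded in $\cA\subset\cM^3_1$, and their gradients are bounded in $\cM^{3/2}_2$ by \eqref{eq:gradient}. A subsequence therefore converges in $L^2_{\loc}$. The limit is a nonzero element of $\cA$ that solves the unforced system, which is impossible.

We may assume $f\ne0$. At a point $x$ with $f^*(x)<\infty$, define $r_0$ by $|B_1|\delta^{-n}r_0^3f^*(x)=\delta$. The hypothesis of \eqref{eq:small-ball} holds for all $r\le r_0$. For these radii, \eqref{eq:hedberg} gives
\[
 |u(x)|\le Cr(\nabla u)^*(x)+C\varepsilon/r.
\]
Take $r$ to be the smaller of $r_0$ and $(\varepsilon/(\nabla u)^*(x))^{1/2}$. Then $|u(x)|^2\le C\varepsilon(\nabla u)^*(x)+C\varepsilon^2r_0^{-2}$. This is \eqref{eq:key-pointwise} after renaming $\varepsilon$.
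\end{proof}

Fix $1<b<\infty$ and an open set $\Omega$. Let $X_1,X_2,X_3$ be any one of the following three families:
\begin{enumerate}
\item[(a)] $X_k=L^{n/k,\infty}(\R^n)$;
\item[(b)] $X_k=L^{3b/k}(\R^n)$;
\item[(c)] $X_k$ is defined by $\|g\|_{X_k}=[g]_{3b/k,k,\Omega}+\|g\|_{L^{n/k,\infty}}$.
\end{enumerate}
We give the weak Lebesgue spaces equivalent Banach norms. Singular integrals and the maximal operator are bounded on each $X_k$; in case (c) this follows from Lemma~\ref{lem:CZ}. Also, $\|g\|_{X_k}$ is comparable to $\||g|^{3/k}\|_{X_3}^{k/3}$, and $\|gh\|_{X_3}\le C\|g\|_{X_1}\|h\|_{X_2}$. None of these constants depends on $\Omega$.

\begin{proposition}\label{prop:regularity}
Let $u\in L^{n,\infty}$ be a solution with $\|f\|_{L^{n/3,\infty}}\le M$ and $f\in X_3$. Then
\begin{equation}\label{eq:X-bound}
 \|u\|_{X_1}^3+\|u\cdot\nabla u\|_{X_3}+\|(\nabla^2u,\nabla p)\|_{X_3}\le C(n,b,M)\|f\|_{X_3}.
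\end{equation}
If $|f(x)|\le N|x|^{-3}$, then $u$ satisfies \eqref{eq:pointwise}.
\end{proposition}
\begin{proof}
Assume $f\ne0$ and put $h=(f^*)^{2/3}>0$, so that $\|h\|_{X_2}\le C\|f\|_{X_3}^{2/3}$. Splitting the convolution at distance $r$ gives $|\nabla\cG*f|\le Crf^*+CMr^{-2}$, and hence $|\nabla\cG*f|\le CM^{1/3}h$. By \eqref{eq:key-pointwise},
\[
 u\otimes u=a\bigl(\varepsilon(\nabla u)^*+C_\varepsilon h\bigr)
\]
for a measurable matrix field $a$ with $|a|\le1$. Thus, by \eqref{eq:rep1}, $\nabla u\in L^{n/2,\infty}$ is a fixed point of
\[
 \Phi(G)=\nabla\cG*f+T_1\bigl(a(\varepsilon G^*+C_\varepsilon h)\bigr).
\]
Since $|G_1^*-G_2^*|\le(G_1-G_2)^*$, we can fix $\varepsilon=\varepsilon(n,b)$ so that $\Phi$ has Lipschitz constant at most $1/2$ both on $L^{n/2,\infty}$ and on $X_2$. Its fixed point in $L^{n/2,\infty}\cap X_2$ must be its only fixed point in $L^{n/2,\infty}$, namely $\nabla u$. Therefore
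\[
 \|\nabla u\|_{X_2}\le2\|\Phi(0)\|_{X_2}\le C(n,b,M)\|f\|_{X_3}^{2/3}.
\]
Now \eqref{eq:key-pointwise} gives $\|u\|_{X_1}\le C(n,b,M)\|f\|_{X_3}^{1/3}$. The product estimate and \eqref{eq:rep2} yield \eqref{eq:X-bound}.

In case (a), estimate \eqref{eq:X-bound}, formula \eqref{eq:rep2}, and Young's inequality in Lorentz spaces prove \eqref{eq:main-bound}. If $|f|\le N|x|^{-3}$, use (c) with $\Omega=\R^n\setminus\{0\}$ and $b=2n$. Then $\|f\|_{X_3}\le CN$. For $x\ne0$, rescale $B_{|x|/2}(x)$ to the unit ball. There \eqref{eq:X-bound} bounds $\nabla^2u$ and $\nabla p$ in $L^{2n}$, while \eqref{eq:main-bound} bounds $u$, $\nabla u$, and $p$ in $L^1$. Morrey's embedding gives \eqref{eq:pointwise}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{(i) Estimates and regularity.} We have just proved \eqref{eq:main-bound}, and \eqref{eq:main-Lb} is case (b) of Proposition~\ref{prop:regularity}. The local assertion for $b<n/3$ follows from \eqref{eq:main-bound}. For $b\ge n/3$, apply case (c) on any ball $B\Subset\Omega$; here $[f]_{b,3,B}<\infty$ because $3-n/b\ge0$. If $f$ is smooth in $\Omega$, then $u\in C^{1,\alpha}_{\loc}(\Omega)$, and interior regularity for the Stokes system \cite[Chapter IV]{Galdi} gives smoothness by induction.

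\emph{(ii) Small-force uniqueness.} For two solutions in $L^{n,\infty}$, the first formula of \eqref{eq:rep1} gives
\[
 \|u_1-u_2\|_{L^{n,\infty}}\le C\bigl(\|u_1\|_{L^{n,\infty}}+\|u_2\|_{L^{n,\infty}}\bigr)\|u_1-u_2\|_{L^{n,\infty}}.
\]
By \eqref{eq:main-bound}, the coefficient is less than one when $M$ is small. Hence $u_1=u_2$.

\emph{(iii) Existence in the presence of a dilation symmetry.} Suppose that $|f|\le N|x|^{-3}$ and that $f$ is invariant under a group $\Gamma$ of substitutions \eqref{eq:scaling} containing one with $\kappa>1$. Let $Z$ be the Banach space of continuous $\Gamma$-invariant fields on $\R^n\setminus\{0\}$, with norm $\|V\|_Z=\sup|x||V(x)|$. By invariance, the supremum is attained on the annulus $\{1\le|x|\le\kappa\}$. For $0\le t\le1$, define
\[
 S(t,V)=(2t-1)_+\,\cG*f-\min\{2t,1\}\,\partial_j\cG*(V_jV).
\]
This field is divergence free and $\Gamma$-invariant. Since $n>3$, both $|x|^{2-n}*|x|^{-3}$ and $|x|^{1-n}*|x|^{-2}$ are finite multiples of $|x|^{-1}$. Also $|\nabla\cG*f|\le CN|x|^{-2}$, so Lemma~\ref{lem:CZ} bounds $\nabla S(t,V)$ in $L^{2n}$ on each compact annulus, uniformly for $V$ in a bounded set. It follows that $S$ maps $[0,1]\times Z$ into $Z$ and is Lipschitz on bounded sets. By Morrey's embedding and the Arzel\`a--Ascoli theorem, it is compact. Moreover, $S(0,\cdot)=0$.

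Let $V=S(t,V)$. If $0<t\le1/2$, then $2tV\in L^{n,\infty}$ solves the unforced system, so $V=0$. If $t\ge1/2$, then $V$ solves \eqref{eq:NS} with force $(2t-1)f$, and Proposition~\ref{prop:regularity} gives $\|V\|_Z\le C(n,N)$. The Leray--Schauder theorem \cite[Theorem 11.6]{GT} provides a fixed point of $S(1,\cdot)$. It is a $\Gamma$-invariant solution in $L^{n,\infty}$.

\emph{(iv) Existence in general.} Let $\Gamma$ be the group of all substitutions \eqref{eq:scaling} that fix $f$. We construct $\Gamma$-invariant forces $f_j$ to which (iii) applies, with $\|f_j\|_{L^{n/3,\infty}}\le3M$ and $f_j\to f$ almost everywhere.

If $\Gamma$ contains an element with $\kappa\ne1$, take $f_j=f\one_{\{|x|^3|f|\le j\}}$. Otherwise $\Gamma$ consists of orthogonal maps. In that case put, for $j\ge2$,
\[
 g_j=f\one_{\{1/j\le|x|\le j,\ 1/j\le|f|\le j\}},\qquad\kappa_j=2j^2,\qquad
 f_j(x)=\sum_{m\in\mathbb Z}\kappa_j^{3m}g_j(\kappa_j^mx).
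\]
The summands have disjoint supports, and $|f_j|\le j^4|x|^{-3}$. The force $f_j$ is invariant under $\Gamma$ and under dilation by $\kappa_j$, and $f_j\to f$ almost everywhere. With $d(s)=s^{n/3}|\{|g_j|>s\}|\le M^{n/3}$, we have
\[
 t^{n/3}|\{|f_j|>t\}|=\sum_{m\in\mathbb Z}d(\kappa_j^{-3m}t).
\]
The function $d$ vanishes on $[j,\infty)$, and at most one of the points $\kappa_j^{-3m}t$ lies in $[1/j,j)$. On $(0,1/j)$, $d(s)$ is a constant multiple of $s^{n/3}$, so the remaining terms form a geometric series of ratio $\kappa_j^{-n}\le1/2$. The sum is thus at most $3M^{n/3}$, as required.

In both cases $f_j\to f$ in $L^1_{\loc}$, because $n/3>1$. By (iii) there are $\Gamma$-invariant solutions $u_j$ with forces $f_j$. By \eqref{eq:main-bound}, $u_j$ is bounded in $L^{n,\infty}$ and $\nabla u_j$ is bounded in $L^{n/2,\infty}$. A subsequence converges in $L^2_{\loc}$, and its limit is a $\Gamma$-invariant solution of \eqref{eq:NS} in $L^{n,\infty}$.
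\end{proof}

\section{Homogeneous forces and the three-dimensional problem}\label{sec:homogeneous}

\begin{proof}[Proof of Theorem~\ref{thm:homogeneous}]
Since $|x|^{-3}\in L^{n/3,\infty}$, part (1) follows from Theorem~\ref{thm:main}(1) and Proposition~\ref{prop:regularity}.

If $f$ is homogeneous of degree $-3$, polar coordinates give
\[
 |\{|f|>t\}|=\frac1nt^{-n/3}\int_{\Sph}|f|^{n/3}\dd\sigma.
\]
Thus $\|f\|_{L^{n/3,\infty}(\R^n)}=n^{-3/n}\|f\|_{L^{n/3}(\Sph)}$. Theorem~\ref{thm:main} provides a homogeneous solution and the uniqueness statement, and \eqref{eq:rep1} shows that $p$ is homogeneous of degree $-2$.

Apply case (c) of Proposition~\ref{prop:regularity} with $\Omega=\{1/2<|x|<2\}$. Because $b\ge n/3$, we have $\|f\|_{X_3}\le C\|f\|_{L^b(\Sph)}$. This bounds $\nabla^2u$ and $\nabla p$ in $L^b$ on a smaller annulus. The lower-order terms are controlled by \eqref{eq:main-bound} and the Poincar\'e inequality, and homogeneity transfers the bounds to $\Sph$.
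\end{proof}

When $f$ is homogeneous and locally Lipschitz, the Schauder estimates for the Stokes system give $u\in C^{2,\alpha}(\Sph)$ and $p\in C^{1,\alpha}(\Sph)$. Conversely, a classical homogeneous solution on $\R^n\setminus\{0\}$ belongs to $L^{n,\infty}$. It solves \eqref{eq:NS} across the origin, since a cutoff at radius $\varepsilon$ produces an error $O(\varepsilon^{n-3})$. We thus recover both parts of \cite[Theorem 1.1]{Ma}.

Finally, we record why dimension three must be excluded. The obstruction is the logarithmic growth of the total force. For homogeneous forces it was identified by Decaster and Iftimie \cite{DI}.

\begin{proposition}\label{prop:three}
Let $n=3$ and $f(x)=c(1+|x|^2)^{-3/2}e_1$ with $c\ne0$. Then \eqref{eq:NS} has no solution in $L^{3,\infty}(\R^3)$.
\end{proposition}
\begin{proof}
Such a solution would satisfy $\int_{B_R}|u|^2\le C_uR$. Choose a divergence-free $\varphi\in C_c^\infty(B_2;\R^3)$ equal to $e_1$ on $B_1$, and put $\varphi_R(x)=\varphi(x/R)$. Testing \eqref{eq:NS} gives
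\[
 \int f\cdot\varphi_R=-\int u\cdot\Delta\varphi_R-\int(u\otimes u):\nabla\varphi_R.
\]
As $R\to\infty$, the right side stays bounded, whereas the left side equals $4\pi c\log R+O(1)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Brigid} J. Bang, C. Gui, H. Liu, Y. Wang, and C. Xie, \emph{Rigidity of steady solutions to the Navier--Stokes equations in high dimensions and its applications}, J. Eur. Math. Soc., published online.

\bibitem{B} J. Bang, C. Gui, H. Liu, Y. Wang, and C. Xie, \emph{On the existence of self-similar solutions to the steady Navier--Stokes equations in high dimensions}, arXiv:2510.10488.

\bibitem{BG} L. Boccardo and T. Gallou\"et, \emph{Non-linear elliptic and parabolic equations involving measure data}, J. Funct. Anal. \textbf{87} (1989), 149--169.

\bibitem{Chen} Y. Chen, W. Wang, X. Wang, G. Yang, and J. Yu, \emph{Critical Morrey rigidity and removable singularities for five-dimensional stationary Navier--Stokes flows}, arXiv:2608.29664.

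\bibitem{CF} F. Chiarenza and M. Frasca, \emph{A remark on a paper by C. Fefferman}, Proc. Amer. Math. Soc. \textbf{108} (1990), 407--409.

\bibitem{DI} A. Decaster and D. Iftimie, \emph{On the asymptotic behaviour of solutions of the stationary Navier--Stokes equations in dimension 3}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{34} (2017), 277--291.

\bibitem{FR95} J. Frehse and M. R\r{u}\v{z}i\v{c}ka, \emph{Existence of regular solutions to the stationary Navier--Stokes equations}, Math. Ann. \textbf{302} (1995), 699--717.

\bibitem{FR96} J. Frehse and M. R\r{u}\v{z}i\v{c}ka, \emph{Existence of regular solutions to the steady Navier--Stokes equations in bounded six-dimensional domains}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{23} (1996), 701--719.

\bibitem{Galdi} G. P. Galdi, \emph{An Introduction to the Mathematical Theory of the Navier--Stokes Equations: Steady-State Problems}, 2nd ed., Springer, 2011.

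\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer, 2001.

\bibitem{GLWXr} C. Gui, H. Liu, Y. Wang, and C. Xie, \emph{Rigidity of stationary Navier--Stokes solutions with transverse bound in dimensions five and higher}, arXiv:2609.26323.

\bibitem{GLWX} C. Gui, H. Liu, Y. Wang, and C. Xie, \emph{Self-similar solutions to the steady Navier--Stokes equations in arbitrarily high dimensions}, arXiv:2610.09840.

\bibitem{Hedberg} L. I. Hedberg, \emph{On certain convolution inequalities}, Proc. Amer. Math. Soc. \textbf{36} (1972), 505--510.

\bibitem{KKS} K. Kaneko, H. Kozono, and S. Shimizu, \emph{Stationary solution to the Navier--Stokes equations in the scaling invariant Besov space and its regularity}, Indiana Univ. Math. J. \textbf{68} (2019), 857--880.

\bibitem{KY} H. Kozono and M. Yamazaki, \emph{The stability of small stationary solutions in Morrey spaces of the Navier--Stokes equation}, Indiana Univ. Math. J. \textbf{44} (1995), 1307--1336.

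\bibitem{LS} O. A. Ladyzhenskaya and V. A. Solonnikov, \emph{Determination of solutions of boundary value problems for stationary Stokes and Navier--Stokes equations having an unbounded Dirichlet integral}, Zap. Nauchn. Sem. LOMI \textbf{96} (1980), 117--160.

\bibitem{LY} Y. Y. Li and Z. Yang, \emph{Regular solutions of the stationary Navier--Stokes equations on high dimensional Euclidean space}, Comm. Math. Phys. \textbf{394} (2022), 711--734.

\bibitem{Ma} Q. Ma, \emph{Homogeneous solutions of the stationary Navier--Stokes equations in arbitrary dimension}, arXiv:2610.11301.

\bibitem{PP} T. V. Phan and N. C. Phuc, \emph{Stationary Navier--Stokes equations with critically singular external forces: existence and stability results}, Adv. Math. \textbf{241} (2013), 137--161.

\bibitem{Shi} Z. Shi, \emph{Self-similar solutions of stationary Navier--Stokes equations}, J. Differential Equations \textbf{264} (2018), 1550--1580.

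\bibitem{Stampacchia} G. Stampacchia, \emph{Le probl\`eme de Dirichlet pour les \'equations elliptiques du second ordre \`a coefficients discontinus}, Ann. Inst. Fourier \textbf{15} (1965), 189--257.

\bibitem{Struwe} M. Struwe, \emph{Regular solutions of the stationary Navier--Stokes equations on $\R^5$}, Math. Ann. \textbf{302} (1995), 719--741.

\bibitem{WY} W. Wang and G. Yang, \emph{Regular solutions of the stationary Navier--Stokes equations in arbitrarily high dimensions}, arXiv:2609.24206.

\end{thebibliography}
\end{document}
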